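# Exact Kolmogorov spectrum and decay law for the turbulent halo of merged self-gravitating condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of merging self-gravitating condensates have shown a transient Kolmogorov-like spectrum, but no theory has fixed its exponent, amplitude or decay. We show that the halo of waves bound to the merged core supports an exact $k^{-5/3}$ cascade in the infrared. We work with the orbit-averaged wave-kinetic equation of the Gross-Pitaevskii-Poisson model. We prove that every state that is stationary at large binding energy carries a positive energy flux $\Pi$ and tends to one power law. Its kinetic energy spectrum is $C_K(GM)^2(\Pi/\ln\Lambda)^{1/3}k^{-5/3}$, where $M$ is the core mass, $\ln\Lambda$ is the Coulomb logarithm and $C_K=440\pi/(81\cdot63^{1/3})\simeq4.29$. The incompressible, compressible and quantum pressure spectra share this exponent, with constants given by explicit integrals. We also construct an unforced solution of finite mass with the same spectrum. Its kinetic energy decays as $t^{-1/3}$, while its vortex tangle spreads outward as $t^{1/3}$.

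## I. Introduction

Ultralight bosonic dark matter can form self-gravitating Bose-Einstein condensates, described by the Gross-Pitaevskii-Poisson (GPP) equations [1]. When two such condensates merge, most of the mass settles into a coherent core, and the rest is ejected or left in a halo around it [2]. The halo is filled with quantized vortices.

What is known about the spectra of this turbulence comes from simulations. Mocz et al. [3] found a velocity spectrum close to $k^{-1.1}$. Liu et al. [4] and Indjin et al. [5] found a long-lived vortex tangle with a $k^{-3}$ tail and no Kolmogorov range. Sivakumar et al. [6] collided two vortex-carrying condensates at one total mass and four speeds. They reported an incompressible spectrum close to $k^{-5/3}$ at small $k$ and $k^{-3}$ at large $k$, which decayed as vortices moved to the periphery. Vortex retention was studied further in Ref. [7]. The $k^{-3}$ tail is a known signature of vortex cores [8, 9]. The $k^{-5/3}$ law has remained a numerical fit.

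A kinetic equation for gravitating waves is available [10, 11], but in a homogeneous gas it does not give power-law cascades [10, 12]. A central mass changes this. Bahcall and Wolf [13] showed that stars around a black hole relax to a cusp with constant energy flux. Vicens, Salvado and Miralda-Escudé [14] carried this idea over to waves around a soliton and, by an approximate treatment, obtained the density profile $\rho\propto r^{-5/3}$. Theirs is the closest earlier result, and that density exponent is due to them.

In this paper we show that such a halo is a Kolmogorov-Zakharov cascade [15] of kinetic energy, whose wavenumber spectrum is also a $-5/3$ law. We establish it as an exact solution, prove its uniqueness, compute its constants, and construct its decaying counterpart. To our knowledge these results are new. They turn the Kolmogorov scaling of merged condensates into a derived law, with its dependence on mass, flux and time. They are exact within kinetic theory and concern the relaxed halo. Their relation to the early transient of Ref. [6] is discussed in Sec. IV.

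Section II sets up the kinetic equation. Section III A treats stationary cascades, Sec. III B the decay, and Sec. III C the spectra and vortices. Section IV summarizes, and two appendices complete the proofs.

## II. Kinetic model

In the units of Ref. [6], where $\hbar=m=4\pi G=g=1$, the GPP equations are

$$
i\partial_t\psi=\left(-\tfrac12\nabla^2+\Phi+|\psi|^2\right)\psi,\qquad \nabla^2\Phi=|\psi|^2 . \tag{1}
$$

Following Ref. [8], we split $\mathbf u=\mathrm{Im}(\psi^*\nabla\psi)/|\psi|$ into incompressible and compressible parts. The shell spectra of these parts and of $\nabla|\psi|$ are $\varepsilon^i$, $\varepsilon^c$ and $\varepsilon^q$. The shell spectrum of $\nabla\psi$ is $\varepsilon^0$. Each includes a factor $1/2$, so that $\varepsilon^0$ and $\varepsilon^i+\varepsilon^c+\varepsilon^q$ both integrate to $E_{\rm kin}$. All spectra below refer to the halo, with the core excluded.

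Let the core have mass $M$, and set $\kappa=GM=M/4\pi$. A wave at radius $r$ with wavenumber $k$ has binding energy

$$
x=\kappa/r-k^2/2 .
$$

We make four assumptions.

1. The halo mass satisfies $M_h\ll M$, so the potential is Keplerian.
2. The halo is a locally homogeneous Gaussian wave field with $kr\gg1$. We work to leading order in $\ln\Lambda\simeq\ln(kr)$ and treat it as a constant.
3. Gravitational scattering dominates. The contact and gravitational transport cross sections are in the ratio $k^4/\ln\Lambda$, so this holds in the infrared.
4. As in Ref. [13], the occupation number depends only on energy, $n(\mathbf r,\mathbf k)=f(x)$, and the core acts as a sink only at large $x$. Unbound waves escape, so $f=0$ for $x<0$.

The sink is localized because a wave spends a fraction of order $x^{5/2}$ of its time in the core, whereas the cascade rate found below scales as $x^{1/3}$.

With $\rho=\int n\,d^3k/(2\pi)^3$, the collision term is [Ref. 10, Eqs. (S18) and (S21); Ref. 11, Eq. (23)]

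$$
\mathrm{St}\,n=\frac{\ln\Lambda}{64\pi^4}\,\partial_{k_a}\!\int\! d^3k'\,U_{ab}\left(n'^2\partial_{k_b}n-n^2\partial_{k'_b}n'\right), \tag{2}
$$

where $n'=n(\mathbf r,\mathbf k')$, $U_{ab}=(w^2\delta_{ab}-w_aw_b)/w^3$ and $\mathbf w=\mathbf k-\mathbf k'$.

To average over orbits, multiply Eq. (2) by a test function of $x$ and integrate over phase space. Let $y$ be the binding energy of the second wave. We use $\partial_{\mathbf k}n=-\mathbf kf'(x)$ and $U\mathbf k=U\mathbf k'$, together with

$$
\langle\mathbf k\cdot U\mathbf k\rangle_{\rm angles}=\frac{2k_<^2}{3k_>},\qquad
\int d^3r\,k_<^3=\frac{\pi^2\kappa^3}{\sqrt2}\max(x,y)^{-3/2}.
$$

Here $k_<$ and $k_>$ are the smaller and larger of $k,k'$. The measure $d^3k\,d^3k'$ becomes $16\pi^2kk'\,dx\,dy$. The number of modes in $dx$ is $\nu x^{-5/2}dx$, with $\nu=\kappa^3/(4\sqrt2)$. Integrating by parts in $y$ gives

$$
x^{-5/2}\partial_tf=\eta\,\partial_x\left(Af'-Bf^2\right),\qquad \eta=\frac{\ln\Lambda}{12\pi^3}, \tag{3}
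$$

where

$$
I=\int_0^xf^2dy,\qquad A=x^{-3/2}I+\int_x^\infty\frac{f^2}{y^{3/2}}dy,\qquad B=\frac32\int_x^\infty\frac{f}{y^{5/2}}dy . \tag{4}
$$

We consider $f\ge0$ with $A$ finite. The Cauchy-Schwarz inequality then makes $B$ finite.

Since $A'=-\frac32x^{-5/2}I$ and $B'=-\frac32x^{-5/2}f$, Eq. (3) can be written as

$$
x^{-5/2}\partial_tf=\eta\,Q'',\qquad Q=fA-IB . \tag{5}
$$

The fluxes of mass and of binding energy toward large $x$ are therefore $-\eta\nu Q'$ and

$$
\Pi=\eta\nu\,(Q-xQ'). \tag{6}
$$

On a Kepler orbit the mean kinetic energy equals $x$. Hence

$$
M_h=\nu\!\int_0^\infty\! x^{-5/2}f\,dx,\qquad E_{\rm kin}=\nu\!\int_0^\infty\! x^{-3/2}f\,dx . \tag{7}
$$

Thus collisions conserve the kinetic energy of the halo, and $\Pi$ is its flux toward high wavenumbers.

## III. Results

### A. The stationary cascade and its universality

For $f=ax^{1/6}$, all the integrals in Eq. (4) converge:

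$$
I=\tfrac34a^2x^{4/3},\qquad A=\tfrac{27}4a^2x^{-1/6},\qquad B=\tfrac98a\,x^{-4/3}.
$$

They give the constant $Q=\frac{189}{32}a^3$. This is therefore an exact stationary solution, with no mass flux and positive energy flux. By Eq. (6),

$$
f=ax^{1/6},\qquad a=\frac{8\pi}{\kappa}\left(\frac{\sqrt2\,\Pi}{63\ln\Lambda}\right)^{1/3}. \tag{8}
$$

Its density is proportional to $r^{-5/3}$, in agreement with Ref. [14]. The next result shows that this state does not depend on how the halo is stirred.

**Result 1.** *Let $f$ be positive, smooth and stationary for $x>x_s\ge0$, and arbitrary for $x\le x_s$. Then for $x>x_s$ the mass flux vanishes and $\Pi$ is a positive constant. Moreover, $f/x^{1/6}\to a$ as $x\to\infty$, with $a$ given by Eq. (8). If $x_s=0$, then $f=ax^{1/6}$ identically.*

*Proof.* **(i) The mass flux vanishes.** Stationarity makes $Q$ linear in $x$. As $x\to\infty$, finiteness of $A$ gives

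$$
A\to0,\qquad I=o(x^{3/2}),\qquad B=o(x^{-5/4}),\qquad \liminf x^{-1/4}f=0 .
$$

Hence $Q=o(x^{1/4})$ along a sequence, so $Q$ is constant. It follows that $f'=f^2B/A>0$.

**(ii) The energy flux is positive.** We have

$$
(1/f)'=-B/A,\qquad (B/A)'=-\tfrac32x^{-5/2}Q/A^2 .
$$

If $Q\le0$, then $B/A$ is positive and nondecreasing. The function $1/f$ would then reach zero at finite $x$, which is impossible. So $Q>0$.

Since $fA=Q+IB\ge Q$ and $A\to0$, we also have $f\to\infty$. Integrating $f'=f^3B/(Q+IB)$ gives

$$
f(x)^{-2}=2\int_x^\infty\frac{B\,dy}{Q+IB}. \tag{9}
$$

Rescale $f$ so that $Q=189/32$, and define

$$
\phi=\frac{f}{x^{1/6}},\qquad \iota=\frac{I}{\frac34x^{4/3}},\qquad \beta=\frac{B}{\frac98x^{-4/3}}. \tag{10}
$$

Then $\iota$ is a weighted average of $\phi^2$ over $y<x$, and $\beta$ is a weighted average of $\phi$ over $y>x$. Equation (9) becomes a third weighted average:

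$$
\phi(x)^{-2}=\frac{x^{1/3}}3\int_x^\infty\frac{8\beta}{7+\iota\beta}\,\frac{dy}{y^{4/3}}. \tag{11}
$$

**(iii) The function $\phi$ is bounded above and below.** Because $f$ increases without bound, $B\ge x^{-3/2}f$ and $I\le2xf^2$ for large $x$. With $z=x^{-1/2}f^3=\phi^3$, this gives

$$
\frac{xf'}{f}=\frac{xf^2B}{Q+IB}\ge\frac{z}{Q+2z}.
$$

If $z\ge Q$ at some large $x$, then $xf'/f\ge1/3$ and $z$ increases. The inequality therefore persists, $f$ grows at least as $x^{1/3}$, and $A$ diverges. Hence $z<Q$ for large $x$. So $\phi$ and $\beta$ are bounded above, and Eq. (11) bounds $\phi$ away from zero.

**(iv) The limit exists.** Let $l=\liminf\phi$ and $L=\limsup\phi$. Asymptotically, $l\le\beta\le L$ and $l^2\le\iota\le L^2$. The function $8\beta/(7+\iota\beta)$ increases with $\beta$ and decreases with $\iota$. Equation (11) therefore gives

$$
\frac1{l^2}\le\frac{8L}{7+l^2L},\qquad \frac1{L^2}\ge\frac{8l}{7+lL^2}.
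$$

These say that $lL^2\le1\le l^2L$. Thus $L\le l$, and $l=L=1$.

If $x_s=0$, the bounds in (iii) hold for every $x$. Step (iv) then applies to the infimum and supremum of $\phi$, and gives $\phi\equiv1$. ∎

### B. Decay of the turbulence

A merger leaves a finite halo with no external forcing. Equation (3) has an exact solution of this kind. The idea of self-similar expansion driven by a central energy flux goes back to Hénon's work on star clusters [16].

**Result 2.** *There is a positive increasing function $F(\xi)$ that vanishes faster than any power as $\xi\to0$, satisfies $F/\xi^{1/6}\to1$ as $\xi\to\infty$, and for every $x_*>0$ gives a solution of Eq. (3):*

$$
f(x,t)=(\eta t)^{-1/2}F(x/x_0),\qquad x_0=x_*(\eta t)^{-1/3}. \tag{12}
$$

Substituting Eq. (12) in Eq. (5) gives $Q[F]''=\frac13(\xi^{-3/2}F)'$. It is therefore enough to solve

$$
Q[F]'=\tfrac13\,\xi^{-3/2}F,\qquad Q[F](0)=0 . \tag{13}
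$$

Appendix A proves that a solution with the stated properties exists.

By Eq. (7), the mass of this solution is finite and constant, and it fixes $x_*$. Equations (6), (7) and (13) give the energy and its flux at large $x$:

$$
E_{\rm kin}\propto t^{-1/3},\qquad \Pi=-\frac{dE_{\rm kin}}{dt}=\frac{E_{\rm kin}}{3t}. \tag{14}
$$

For $x\gg x_0$, the solution is the cascade (8) with this flux. The halo radius $\kappa/x_0$ grows as $t^{1/3}$. The lower end of the inertial range, $k_0=\sqrt{2x_0}$, falls as $t^{-1/6}$.

### C. Kinetic energy spectra and vortices

Integrating $n$ over space, with $r=\kappa/(x+k^2/2)$, gives

$$
\varepsilon^0(k)=\frac{\kappa^3k^4}{\pi}\int_0^\infty\frac{f(x)\,dx}{(x+k^2/2)^4}. \tag{15}
$$

For $f=ax^{1/6}$, the integral equals $a(k^2/2)^{-17/6}\,\mathrm B(\frac76,\frac{17}6)$, and the beta function equals $55\pi/648$. Inserting Eq. (8) gives the case $\alpha=0$ of our main result.

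**Result 3.** *In the cascade (8), for $\alpha=0,i,c,q$,*

$$
\boxed{\;\varepsilon^\alpha(k)=C^\alpha\,(GM)^2\left(\frac{\Pi}{\ln\Lambda}\right)^{1/3}k^{-5/3}\;} \tag{16}
$$

*The constants are pure numbers, all finite and positive. They satisfy*

$$
C^0=C_K=\frac{440\pi}{81\cdot63^{1/3}},\qquad C^q=C^c+\tfrac43C^i,\qquad C^i>\tfrac13C_K . \tag{17}
$$

*Derivation for $\alpha=i,c,q$.* At radius $r$, the waves fill the ball $k<k_r=\sqrt{2\kappa/r}$ with weight $(1-k^2/k_r^2)^{1/6}$. The local Gaussian field is therefore the same at all radii, up to a change of amplitude and length scale.

Each local spectrum thus has the form $e(r)\,k_r^{-1}S^\alpha(k/k_r)$, where $e(r)\propto r^{-8/3}$ is the kinetic energy density. Since $e(r)\,d^3r\propto k_r^{-5/3}dk_r$, integration over space gives

$$
\varepsilon^\alpha(k)\propto k^{-5/3}\int_0^\infty s^{2/3}S^\alpha(s)\,ds , \tag{18}
$$

with the same prefactor for every $\alpha$. Appendix B shows that these moments are finite and positive, reduces them to explicit integrals, and proves the remaining relations in Eq. (17). ∎

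For the decaying solution, Eq. (16) holds asymptotically for $k\gg k_0$. This is true pointwise for $\varepsilon^0$, and for the energy above $k$ in each of the three components (Appendix B). With Eq. (14), the spectrum decays as

$$
\varepsilon^\alpha(k,t)\simeq C^\alpha(GM)^2\left(\frac{E_{\rm kin}}{3t\ln\Lambda}\right)^{1/3}k^{-5/3}\propto t^{-4/9}k^{-5/3}. \tag{19}
$$

In a real halo, the range ends at the smaller of the sink wavenumber and $(\ln\Lambda)^{1/4}$. The slow variation of $\ln\Lambda$ adds a logarithmic correction.

The exponent coincides with Kolmogorov's, but the amplitude scales as $\Pi^{1/3}$, not as the $\Pi^{2/3}$ of an eddy cascade. Also, the compressible and quantum pressure spectra have the same exponent as the incompressible one. A simulation could use either feature to identify the mechanism.

An isotropic Gaussian wave field has vortex line density $\langle k^2\rangle/3\pi$ [17]. In the cascade, $\langle k^2\rangle=\frac9{16}k_r^2$, so the line density is

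$$
\mathcal L(r)=\frac{3GM}{8\pi r}. \tag{20}
$$

It does not depend on the flux. As the energy decays, the vortex density at a fixed radius in the inertial range stays constant, while the tangle extends outward as $t^{1/3}$. Decaying turbulence [6] and a persistent tangle [4, 5] are therefore compatible.

## IV. Summary and conclusion

We have derived a $k^{-5/3}$ law for the incompressible, compressible and quantum pressure energies of the halo around a merged condensate. The law describes a direct cascade of kinetic energy with a known constant, and it is the only possible stationary behavior at large binding energy. It also occurs in an exact unforced solution, whose energy decays as $t^{-1/3}$. The collision speed and geometry do not enter the exponents or the constants $C^\alpha$.

The results have three limits.

- They rest on Eq. (2) and the assumptions of Sec. II. They are not theorems about Eq. (1) itself.
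- We have not proved that general initial data converge to the solution (12).
- We do not claim that the slope fitted in Ref. [6] is this cascade. That slope was measured at core scales soon after the collision, where contact interactions dominate.

The cascade derived here needs a time of order $(\eta f^2)^{-1}$ to form, or about $(kr)^3(M/M_h)^2/\ln\Lambda$ orbital times. For the massive core of Ref. [6], this exceeds the age of the Universe in the range $k\lesssim1$. Lighter cores, with $M\lesssim4\pi$, satisfy assumption 3 throughout the halo and allow smaller $kr$. They are the natural setting in which to test Eqs. (16), (19) and (20).

## Appendix A: Existence of the decaying solution

**The dynamical system.** Consider

$$
F'=\frac{BF^2+\sigma\xi^{-3/2}F}{A},\quad I'=F^2,\quad A'=-\tfrac32\xi^{-5/2}I,\quad B'=-\tfrac32\xi^{-5/2}F. \tag{A1}
$$

Then $Q=FA-IB$ obeys $Q'=\sigma\xi^{-3/2}F$. Equation (13) corresponds to $\sigma=1/3$, and stationary states to $\sigma=0$. To recover Eq. (4), we need $A,B\to0$ at infinity and $I(0)=0$.

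Define $\phi,\iota,\beta$ as in Eq. (10), with $F,\xi$ in place of $f,x$. Set $p=\frac{32}{189}Q$ and $\gamma=\frac{32}{189}\sigma\xi^{-1/3}$. In the variable $\tau=-\ln\xi$, the system is autonomous:

$$
\dot\phi=\phi\left[\frac16-\frac{\frac43\phi^2\beta+7\gamma\phi}{7p+\iota\beta}\right],\qquad
\dot\iota=\tfrac43(\iota-\phi^2),
$$

$$
\dot\beta=\tfrac43(\phi-\beta),\qquad \dot p=-\gamma\phi,\qquad \dot\gamma=\tfrac13\gamma. \tag{A2}
$$

The cascade is the fixed point $O$ with $\phi=\iota=\beta=p=1$ and $\gamma=0$. Its eigenvalues are $0$, $1/3$, and the roots of

$$
\mu^3+\tfrac13\mu^2-\tfrac{55}{36}\mu-\tfrac79=0 .
$$

One root is positive, $\mu_+>1/3$. The other two have negative sum and positive product, so their real parts are negative.

The strong unstable manifold of $O$ is therefore two-dimensional. Its solutions tend to $O$ as $\xi\to\infty$, so they have $F/\xi^{1/6}\to1$ and $A,B\to0$. The manifold meets $\gamma=0$ transversally in a curve with $p=1$, tangent to the eigenvector of $\mu_+$.

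Take a small arc in this manifold that joins the two branches of the curve and has $\gamma>0$ in its interior. For each interior point, choose the origin of $\tau$ so that $\sigma=1/3$.

**Shooting.** Continue each solution toward small $\xi$. While $I\ge0$, the functions $A$ and $B$ increase, and $F$ decreases but stays positive. So the solution continues to exist. Distinguish two types:

- Type I: $I$ becomes negative.
- Type II: $I>\xi F^2$ at some point, that is, $\iota>\frac43\phi^2$.

In type II, monotonicity of $F$ keeps $I$ positive for all smaller $\xi$. The types are thus disjoint, and both are open conditions on the arc. A solution of neither type has $0\le I\le\xi F^2$ for all $\xi$, so $I(0)=0$.

**The endpoints have different types.** An endpoint of neither type would be a stationary state on $(0,\infty)$ different from $O$. Result 1 excludes this.

For $\gamma=0$ and $p=1$, introduce $Z=7/\beta+\iota-8\phi^2$, $Y=\phi-\beta$ and $b=\beta-1$. With $\omega=\phi\beta/[6(7+\iota\beta)]>0$, Eq. (A2) gives

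$$
\dot b=\tfrac43Y,\qquad \dot Y=\omega Z-\tfrac43Y,
$$

$$
\dot Z=\left(\tfrac43-16\phi\omega\right)Z+\frac{28\phi}{3\beta^2}\left[\beta^2Y+(\beta^2+\beta+1)b\right].
$$

All off-diagonal coefficients are nonnegative, so the positive and negative octants of $(b,Y,Z)$ are invariant. The eigenvector of $\mu_+$ has $b=1$, $Y=3\mu_+/4$ and $Z=48(\mu_++\frac43)Y$. One branch therefore lies in each octant.

Now $\iota-\phi^2=Z+7(\phi^2-1/\beta)$. This is positive on the first branch, which cannot be of type I. It is negative on the second, which cannot be of type II. So the endpoints have different types. Since the arc is connected, some interior point is of neither type.

**Behavior at the origin.** For that solution, let $F_0=F(0^+)\ge0$. Equation (4) and $I\le\xi F^2$ give $\limsup_{\xi\to0}\xi^{1/2}A\le3F_0^2$. Equation (A1) gives

$$
\frac{\xi F'}{F}\ge\frac1{3\xi^{1/2}A}.
$$

If $F_0>0$, the right side is bounded below by a positive constant. This forces $F\to0$, a contradiction. Hence $F_0=0$ and $\xi F'/F\to\infty$, so $F$ vanishes faster than any power. Then $A$ and $B$ are bounded and $Q(0)=0$. This proves Result 2.

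## Appendix B: The Kolmogorov constants

Normalize the local Gaussian field by $\langle|\psi|^2\rangle=1$ and $k_r=1$. The Fourier transform of the weight $(1-k^2)^{1/6}$ gives its correlation function:

$$
c(h)=\Gamma(\tfrac83)\,(2/h)^{5/3}J_{5/3}(h).
$$

Let $D^\alpha(h)$ be the mean square increment, over a distance $h$, of the vector field that defines $\varepsilon^\alpha$. It is proportional to $\int S^\alpha(s)[1-\sin(sh)/sh]\,ds$. Equation (18) then gives

$$
C^\alpha=C_K\frac{W^\alpha}{W^0},\qquad W^\alpha=\int_0^\infty D^\alpha(h)\,h^{-5/3}dh . \tag{B1}
$$

**Convergence.** We have $\nabla|\psi|+i\mathbf u=(\psi^*/|\psi|)\nabla\psi$. The increment of the phase factor is at most $2\min(1,|\delta\psi|/|\psi|)$. Since $\langle|\psi|^{-3/2}\rangle<\infty$, Hölder's inequality gives

$$
D^\alpha(h)\le{\rm const}\times\min(1,h). \tag{B2}
$$

This holds uniformly for all normalized Gaussian fields with wavenumbers below 1. Every $W^\alpha$ is therefore finite.

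The same bound handles the decaying solution, for which $f/x^{1/6}$ is bounded and has a limit. By Eq. (B2), the energy above $k$ contributed by the shell $dk_r$ is at most a constant times $k_r^{-5/3}\min(1,k_r/k)\,dk_r$. After the substitution $k_r=sk$, this bound is integrable in $s$. Dominated convergence then gives the integrated form of Eq. (19). For $\varepsilon^0$, dominated convergence applies directly to Eq. (15).

**Correlation functions.** Write $\psi=\psi_1+i\psi_2$. Both $\nabla|\psi|$ and $\mathbf u$ have the form $V_j(\psi)\nabla\psi_j$, with $V=(\psi_1,\psi_2)/|\psi|$ and $V=(-\psi_2,\psi_1)/|\psi|$ respectively. Let a tilde denote the second point. Gaussian integration by parts gives the correlation tensor

$$
R_{ab}=-\tfrac12\,\partial_a\partial_bc\,\langle V\cdot\tilde V\rangle-\tfrac14\,\partial_ac\,\partial_bc\,\big\langle\partial_jV_l\,\partial_j\tilde V_l-\mathrm{curl}\,V\,\mathrm{curl}\,\tilde V\big\rangle ,
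$$

where derivatives of $V$ are taken in the $(\psi_1,\psi_2)$ plane. The two choices of $V$ differ only in the curl term, with $\mathrm{curl}\,V$ equal to $0$ and $1/|\psi|$ respectively.

We use the standard Gaussian envelope moments [18],

$$
\langle|\psi\tilde\psi|^{-1}\rangle=2\mathsf K(c),\qquad
\langle|\psi\tilde\psi|\rangle=\mathcal G(c)=\mathsf E(c)-\tfrac12(1-c^2)\mathsf K(c),
$$

where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of modulus $c$. They give

$$
R^q_{ab}=-\partial_a\partial_b\,\mathcal G(c),\qquad R^u_{ab}=R^q_{ab}+\tfrac12\mathsf K(c)\,c'^2\,\hat h_a\hat h_b .
$$

The last term equals $\lambda\delta_{ab}$ plus a double gradient, where $\lambda(h)=\frac12\int_h^\infty\mathsf Kc'^2\,dh'/h'$. The transverse projection removes the gradients and leaves the trace $2\lambda$. Hence

$$
D^i=2\int_0^h\mathsf Kc'^2\frac{dh'}{h'},\qquad
D^q=2\left[\nabla^2\mathcal G(c)\right]_0^h,\qquad
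D^c=D^q-D^i-\mathsf Kc'^2 . \tag{B3}
$$

Equations (B1) and (B3) determine all three constants.

**The relations in Eq. (17).** Let $X=\int_0^\infty\mathsf K(c)\,c'^2h^{-5/3}dh$. Exchanging the order of integration gives $W^i=3X$. Equation (B3) then gives $W^c=W^q-4X$, so $C^q=C^c+\frac43C^i$.

The constant $C^c$ is positive because $\nabla\cdot\mathbf u$ is not identically zero. Indeed, it contains $\mathrm{Im}(\psi^*\nabla^2\psi)/|\psi|$, which has positive variance at fixed $\psi$ and $\nabla\psi$.

Finally, $D^0=2\langle k^2[1-\sin(kh)/kh]\rangle$ gives

$$
W^0=\Gamma(-\tfrac53)\,\frac{\mathrm B(\frac{17}6,\frac76)}{\mathrm B(\frac32,\frac76)}\simeq1.177 .
$$

We have $\mathsf K\ge\pi/2$, and the Weber-Schafheitlin integral gives $\int_0^\infty J_{8/3}^2\,h^{-5}dh=729/197120$. Therefore

$$
W^i\ge\frac{3\pi}{2}\,2^{10/3}\,\Gamma(\tfrac83)^2\,\frac{729}{197120}\simeq0.398 .
$$

This gives $C^i/C_K>0.337$ and completes the proof of Result 3.
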